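\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\title{Universally consistent kernel estimation under strong mixing, without mixing rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Densities and regression functions can be estimated consistently from every independent sample, but no procedure does this for every stationary ergodic sample. For strongly mixing samples, the available results tie the smoothing parameter to the decay of the mixing coefficients. We show that no information on this decay is needed. The kernel density estimate converges in $L_1$ almost surely, for every strongly mixing process with a marginal density, if and only if $h_n\to0$ and $nh_n^d$ grows at least like a positive power of $n$. The same bandwidths give strong universal consistency in bounded regression and in classification. The classical condition $nh_n^d\to\infty$ is insufficient even for $\rho$-mixing processes. The proofs combine the dual representation of the $L_1$ error with a covariance inequality in Hilbert space, applied at many scales at once.
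\end{abstract}

\section{Introduction}

An estimate is universally consistent if it converges to its target whatever the distribution of the data. Since Stone (1977), this property has been established for many procedures based on independent observations. For the kernel density estimate on $\R^d$ with bandwidth $h_n$, it is equivalent to $h_n\to0$ and $nh_n^d\to\infty$ (Devroye, 1983). Devroye and Krzy\.zak (1989) obtained the counterpart for the Nadaraya--Watson estimate with bounded responses.

Nothing of the kind holds if the observations are only stationary and ergodic. The kernel estimate can fail (Gy\"orfi and Lugosi, 1992), and indeed no procedure is universally consistent for density estimation (Adams and Nobel, 1998) or for bounded regression and classification (Nobel, 1999). Positive results in this generality use side information, such as a known bound on the Lipschitz constant or the variation of the target (Yakowitz et al., 1999; Morvai et al., 1999).

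This paper concerns the standard assumption between these two extremes. A stationary process $(Z_t)_{t\in\Z}$ is \emph{strongly mixing} (Rosenblatt, 1956) if
\[
\alpha(\ell)=\sup\big\{|\Pr(A\cap B)-\Pr(A)\Pr(B)|:\ A\in\sigma(Z_t,\,t\le0),\ B\in\sigma(Z_t,\,t\ge \ell)\big\}
\]
tends to zero as $\ell\to\infty$. We ask whether a single procedure can be consistent for all such processes.

There is a large literature on estimation under strong mixing; see Gy\"orfi et al. (1989), Tran (1989), Irle (1997), Bosq (1998) and Steinwart et al. (2009). These results assume a rate of decay for $\alpha(\ell)$, or a condition linking it to the tuning parameter. The user must therefore know something about the strength of the dependence. Under the stronger assumption of absolute regularity, no rate is needed, because the process can be coupled with an independent one (Berbee, 1979; Nobel and Dembo, 1993). To our knowledge, the question has remained open under strong mixing alone, even for convergence in probability.

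We answer it affirmatively, with almost sure convergence. The ordinary kernel estimates with $h_n=n^{-\gamma/d}$, $0<\gamma<1$, work however slowly $\alpha(\ell)$ decays. We also determine exactly which bandwidth sequences have this property for the density estimate.

Our reduction to partitions borrows an idea that Pati, Bhattacharya and Cheng (2015) used to construct tests for Gaussian process regression in random design; see also Gin\'e and Nickl (2011). They write the $L_1$ deviation of a kernel estimator as a supremum over the unit ball of $L_\infty$, so that its fluctuations are governed by a quantity free of the bandwidth. They control this quantity by showing that the functions involved are bounded in $L_2$, although not in supremum norm. Their last step, Talagrand's inequality, needs independence. We keep the first step, and a Euclidean norm bound in the Appendix resembles the second.

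\section{Kernel estimation from a strongly mixing sample}

\subsection{Notations}

All processes are strictly stationary and indexed by $\Z$. We write $P$ for the law of $Z_0$. For a finite set $I\subset\Z$, let $P_I=|I|^{-1}\sum_{t\in I}\delta_{Z_t}$, and let $P_n=P_{\{1,\dots,n\}}$. For a finite measurable partition $\mathcal Q$ and a signed measure $\nu$, put $\|\nu\|_{\mathcal Q}=\sum_{A\in\mathcal Q}|\nu(A)|$. If $F$ is a function of the process, $F\circ T^t$ is the same function of the shifted process $(Z_{s+t})_s$.

Let $\rho(\ell)$ be the largest correlation between square integrable functions of $(Z_t)_{t\le0}$ and of $(Z_t)_{t\ge\ell}$. The process is $\rho$-mixing if $\rho(\ell)\to0$. Since $\alpha(\ell)\le\rho(\ell)$, this implies strong mixing.

Given a kernel $K$ on $\R^d$ and bandwidths $h_n>0$, define
\[
f_n(x)=\frac1{nh_n^d}\sum_{t=1}^nK\Big(\frac{x-X_t}{h_n}\Big),\qquad
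m_n(x)=\frac{\sum_{t=1}^nY_tK((x-X_t)/h_n)}{\sum_{t=1}^nK((x-X_t)/h_n)},
\]
with $0/0=0$. The law of $X_0$ is $\mu$, and $m(x)=\E(Y_0\mid X_0=x)$.

\subsection{Main results}

The relevant condition on the bandwidths is
\begin{equation}\tag{BW}
h_n\to0\qquad\text{and}\qquad\liminf_{n\to\infty}\frac{\log(nh_n^d)}{\log n}>0 .
\end{equation}
Its second part says that $h_n^{-d}\le n^\gamma$ for some $\gamma<1$ and all large $n$.

\begin{theorem}\label{thm:dens}
Let $K$ be any probability density on $\R^d$. The following are equivalent.
\begin{itemize}
\item[(a)] The sequence $(h_n)$ satisfies {\rm(BW)}.
\item[(b)] For every strongly mixing process $(X_t)$ with a marginal density $f$, $\int|f_n-f|\to0$ almost surely.
\item[(c)] For every $\rho$-mixing process $(X_t)$ with a marginal density $f$, $\int|f_n-f|\to0$ in probability.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:reg}
Let $K$ be continuous, with $K(0)>0$ and $0\le K(u)\le C(1+|u|)^{-d-1}$ for some $C$.
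\begin{itemize}
\item[(a)] Assume {\rm(BW)}. For every strongly mixing process $(X_t,Y_t)$ in $\R^d\times[0,1]$,
\[
\int|m_n-m|\,d\mu\to0\quad\text{almost surely.}
\]
\item[(b)] If $K$ has compact support and the second part of {\rm(BW)} fails, there is a $\rho$-mixing process in $[0,1]^d\times\{0,1\}$ for which this convergence fails even in probability.
\end{itemize}
\end{theorem}

Nothing is assumed about $\mu$, $m$ or the joint laws of the observations, and the errors $Y_t-m(X_t)$ may be dependent. Since $m_n$ and $m$ are bounded, convergence also holds in $L_p(\mu)$ for every finite $p$. The existence of a universal procedure does not depend on Euclidean structure.

\begin{corollary}\label{cor:gen}
Let $\mathcal X$ be a measurable space with a countably generated $\sigma$-field. There is a partitioning estimate $\tilde m_n$ such that $\int|\tilde m_n-m|\,d\mu\to0$ almost surely for every strongly mixing process in $\mathcal X\times[0,1]$. For binary responses, the error probability under $P$ of the rule $1\{\tilde m_n>1/2\}$ converges almost surely to the Bayes error.
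\end{corollary}

\subsection{Contributions beyond literature}

The difficulty is already visible for a histogram with $L$ cells. Strong mixing bounds the covariance of two cell indicators by a multiple of $\alpha(\ell)$, with no factor for the small probability of the cell. Adding these bounds over the cells costs a power of $L$, and so does the coupling of Bradley (1983). An arbitrarily slowly decaying $\alpha(\ell)$ cannot absorb such a loss. The uniform ergodic theorem of Adams and Nobel (2010) needs no rate, but it concerns a fixed Vapnik--Chervonenkis class, whereas here the dimension grows polynomially in $n$.

Theorem \ref{thm:aux} below replaces the power of $L$ by the factor $\log n/\log(n/(\ell L))$, which is bounded under (BW). We compare the Laplace transforms of the cell counts with those of an independent sample by repeatedly doubling the block length. Such doubling goes back to Ibragimov's (1975) variance bounds under $\rho$-mixing. Under strong mixing, each doubling costs a multiple of $\alpha(\ell)$, by the Hilbert space covariance inequality of Dehling and Philipp (1982), and the total $\alpha(\ell)\log n$ is too large. The new point is that the transforms at \emph{all} dyadic arguments form one vector of bounded Euclidean norm. The total cost is therefore shared among about $\log(n/(\ell L))$ arguments, and one of them is cheap.

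Almost sure convergence needs a second argument, since the resulting error probabilities need not be summable. We select block lengths at which the past and the future nearly agree, and then use mixing as a zero--one law.

Finally, coupling with an independent sequence cannot explain these results. It would give consistency in probability whenever $h_n\to0$ and $nh_n^d\to\infty$, as it does under absolute regularity. Theorem \ref{thm:dens} shows that this is false under strong mixing.

\section{Auxiliary results}

The positive results follow from a theorem about partitions of an arbitrary measurable space. Its proof is in the Appendix.

\begin{theorem}\label{thm:aux}
Let $(Z_t)$ be a stationary process.
\begin{itemize}
\item[(i)] If $\mathcal Q$ has $L$ cells, $\ell\ge1$ is an integer and $R=n/(\ell L)>1$, then
\begin{equation}\label{eq:mean}
\E\|P_n-P\|_{\mathcal Q}\le 6R^{-1/6}+46\Big(\frac{\alpha(\ell)\log n}{\log R}\Big)^{1/2}.
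\end{equation}
\item[(ii)] Let $(\mathcal Q_n)$ be finite partitions, and suppose that
\begin{align}
&\alpha(\ell)\to0,\tag{SM}\\
&\mathcal Q_{n+1}\text{ refines }\mathcal Q_n\text{ for every }n,\tag{NP}\\
&|\mathcal Q_n|\le n^\gamma\text{ for some }0<\gamma<1\text{ and all large }n.\tag{PS}
\end{align}
Then $\|P_n-P\|_{\mathcal Q_n}\to0$ almost surely.
\end{itemize}
\end{theorem}

Condition (SM) is strong mixing, and (PS) is the analogue of (BW) for partitions. The nesting condition (NP) lets one partition serve a long range of sample sizes. By \eqref{eq:mean}, it is not needed for convergence in mean.

\subsection{Verifying the conditions of Theorem \ref{thm:aux} for kernel estimates}

Fix $B>0$ and a nondecreasing function $\omega$ with $\omega(\delta)\to0$ as $\delta\downarrow0$. Let $\mathcal G_h$ be the class of functions $g:\R^d\to[-B,B]$ with
\[
|g(z)-g(z')|\le\omega(|z-z'|/h)\qquad(z,z'\in\R^d).
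\]

\begin{lemma}\label{lem:dual}
Let $Z_t=(X_t,Y_t)\in\R^d\times[0,1]$ be strongly mixing and assume {\rm(BW)}. Then
\[
\sup_{g\in\mathcal G_{h_n}}\Big|\int yg(z)\,(P_n-P)(dz,dy)\Big|\to0\quad\text{almost surely.}
\]
\end{lemma}

\begin{proof}
Choose $0<\gamma<\gamma'<1$ with $h_n^{-d}\le n^\gamma$ eventually, and fix an integer $M\geq1$. Divide $[-M,M)^d$ into dyadic cubes of side $2^{-\lceil(\gamma'/d)\log_2n\rceil}$, and $[0,1]$ into $M$ equal intervals. Let $\mathcal Q_n$ consist of the products of these sets, together with the remaining set $O$. Condition (NP) holds, and (PS) follows from $|\mathcal Q_n|\le M(4M)^dn^{\gamma'}+1$.

For large $n$ and $g\in\mathcal G_{h_n}$, the oscillation of $yg(z)$ on each cell other than $O$ is at most
\[
\eta_n=B/M+\omega\big(\sqrt d\,n^{(\gamma-\gamma')/d}\big).
\]
Replace $yg(z)$ by one of its values on each such cell, and by zero on $O$. This bounds the supremum by
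\[
B\|P_n-P\|_{\mathcal Q_n}+2\eta_n+B(P_n+P)(O).
\]
By Theorem \ref{thm:aux}(ii), the upper limit is almost surely at most $2B/M+2BP(O)$. Let $M\to\infty$.
\end{proof}

\emph{We first prove that (a) implies (b) in Theorem \ref{thm:dens}.} Write $h=h_n$ and $K_h=h^{-d}K(\cdot/h)$. By duality,
\[
\int|f_n-K_h\star f|=\sup_{\|\varphi\|_\infty\le1}\int g_\varphi\,d(P_n-P),\qquad g_\varphi(z)=\int\varphi(x)K_h(x-z)\,dx .
\]
Each $g_\varphi$ belongs to $\mathcal G_h$, with $B=1$ and $\omega(\delta)=\sup_{|v|\le\delta}\int|K(u+v)-K(u)|\,du$. Lemma \ref{lem:dual}, with $Y_t\equiv1$, shows that this term tends to zero almost surely. Also $\int|K_h\star f-f|\to0$ as $h\to0$. This proves (b), which clearly implies (c).

\emph{We next prove Theorem \ref{thm:reg}(a).} Put
\[
K_x(z)=K((x-z)/h),\qquad D(x)=\int K_x\,d\mu,\qquad \bar v(x)=\frac1{D(x)}\int vK_x\,d\mu
\]
for $v\in L_1(\mu)$. Choose $b,r>0$ with $K(u)\ge b$ for $|u|\le r$, and tile $\R^d$ with congruent cubes $C_i$ of diameter $r$. If $x\in z+hC_i$, then $D(x)\ge b\,\mu(z+hC_i)$. Hence $D>0$ $\mu$-almost everywhere, and for every Borel $\psi\ge0$ and every $z$,
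\begin{equation}\label{eq:cover}
\int\frac{\psi((x-z)/h)}{D(x)}\,\mu(dx)\le[\psi]:=\frac1b\sum_i\sup_{C_i}\psi .
\end{equation}
This is the covering argument of Devroye and Krzy\.zak (1989). Set $B=[K]<\infty$ and $\omega(\delta)=[\psi_\delta]$, where $\psi_\delta(u)=\sup_{|v|\le\delta}|K(u+v)-K(u)|$. Uniform continuity and dominated convergence give $\omega(\delta)\to0$.

We have $P_n(yK_x)=m_n(x)P_n(K_x)$ and $0\le m_n\le1$, so
\[
|m_n(x)-\bar m(x)|\le\frac{|(P_n-P)(yK_x)|+|(P_n-P)(K_x)|}{D(x)} .
\]
By duality, the $\mu$-integral of the first term is $\sup_{\|\varphi\|_\infty\le1}(P_n-P)(yg_\varphi)$, where now
\[
g_\varphi(z)=\int\frac{\varphi(x)K_x(z)}{D(x)}\,\mu(dx).
\]
By \eqref{eq:cover}, $g_\varphi\in\mathcal G_h$. The second term has the same form with $y$ replaced by $1$. Lemma \ref{lem:dual} therefore gives $\int|m_n-\bar m|\,d\mu\to0$ almost surely.

It remains to show that $\int|\bar m-m|\,d\mu\to0$ as $h\to0$. By \eqref{eq:cover}, the map $v\mapsto\bar v$ has norm at most $B$ on $L_1(\mu)$. It thus suffices to treat a continuous $v$ with compact support. For each $\delta>0$, \eqref{eq:cover} gives
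\[
\int|\bar v-v|\,d\mu\le\sup_{|x-z|\le\delta}|v(x)-v(z)|+2\|v\|_\infty\big[K1\{|\cdot|>\delta/h\}\big].
\]
Let $h\to0$ and then $\delta\to0$. \qed

\subsection{Necessity of the bandwidth condition}

We build a process that keeps returning to its old values, at lags spread over all scales. It is a Poisson system of null recurrent renewal sets. Poisson systems of Markov chains are classical (Derman, 1955), and the correlation bound in Step 3 is the second quantization principle (Surgailis, 1984).

\begin{lemma}\label{lem:counter}
Suppose that the second part of {\rm(BW)} fails. There are integers $n_k\to\infty$ and a $\rho$-mixing process $(X_t,Y_t)$ with the following properties.
\begin{itemize}
\item[(i)] $X_0$ is uniform on $[0,1]^d$ and independent of $Y_0\in\{0,1\}$, and $\E Y_0=1-e^{-1}$.
\item[(ii)] The number $V_n$ of distinct points in $\{X_t:1\le t\le n,\ Y_t=1\}$ satisfies $h_{n_k}^d\E V_{n_k}\to0$.
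\end{itemize}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} Let $\varepsilon_k=1/(k+3)$. Choose $0=n_0<n_1<n_2<\cdots$ such that
\[
n_kh_{n_k}^d\le n_k^{\varepsilon_k},\qquad n_k^{\varepsilon_k}\to\infty .
\]
Put $\lambda_s=2\varepsilon_k$ for $n_{k-1}<s\le n_k$, so that $1/2\ge\lambda_s\downarrow0$. Define $q(0)=1$ and
\[
q(a)=\prod_{s=1}^a\Big(1-\frac{\lambda_s}s\Big),\qquad p(s)=q(s-1)-q(s)=\frac{\lambda_sq(s-1)}s .
\]
For $a\le n_k$ we have $q(a)\le(a+1)^{-2\varepsilon_k}$. Thus $q(a)\to0$, and $p$ is a probability distribution on the positive integers. Also $\sum_aq(a)=\infty$, because $\lambda_s\le1/2$.

Define a $\sigma$-finite measure $\Lambda$ on subsets $\mathsf C$ of $\Z$ as follows. For $a\ge0$ and $b\ge1$, give mass $p(a+b)$ to the event that $-a$ and $b$ are consecutive points of $\mathsf C$. Given $(a,b)$, continue $\mathsf C$ in both directions by independent gaps of law $p$. If $c_0<\dots<c_r$ and $c_0\le0<c_r$, then
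\[
\Lambda\big(\mathsf C\cap[c_0,c_r]=\{c_0,\dots,c_r\}\big)=\prod_{i=1}^rp(c_i-c_{i-1}).
\]
Since this expression depends only on the gaps, $\Lambda$ is shift invariant. The marginal masses of $a$ and $b$ are $q(a)$ and $q(b-1)$. In particular, $\Lambda(t\in\mathsf C)=1$ for every $t$, and $\Lambda$ has infinite total mass.

Take a Poisson process of triples $(\mathsf C,\xi,\zeta)$ whose intensity is the product of $\Lambda$ and the uniform laws on $[0,1]^d$ and $[0,1]$. If some triple has $t\in\mathsf C$, set $Y_t=1$ and let $X_t$ be the label $\xi$ of the one with the smallest $\zeta$. Otherwise set $Y_t=0$ and $X_t=\xi_t'$, where the $\xi_t'$ are uniform on $[0,1]^d$ and independent of each other and of the Poisson process.

The resulting process is stationary and satisfies (i). Property (ii) follows from
\[
\E V_{n_k}\le\Lambda(\mathsf C\cap[1,n_k]\ne\emptyset)=\sum_{b=1}^{n_k}q(b-1)\le2n_k^{1-2\varepsilon_k}.
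\]

\emph{Step 2: decorrelation under $\Lambda$.} Let $H_-$ and $H_\ell$ be the subspaces of $L_2(\Lambda)$ consisting of functions of $\mathsf C\cap(-\infty,0]$ and of $\mathsf C\cap[\ell,\infty)$. Let $\kappa_\ell$ be the supremum of $|\langle F,G\rangle|$ over unit vectors $F\in H_-$ and $G\in H_\ell$. We claim that $\kappa_\ell\to0$.

First, $\bigcap_\ell H_\ell=\{0\}$. Indeed, an element of the intersection has a tail measurable version. Given the first positive point $b$, this version is invariant under finite permutations of the subsequent gaps. By the Hewitt--Savage law it is almost surely a constant, possibly depending on $b$. Since $p(1)>0$, the constants for $b$ and $b+1$ agree. Since $\Lambda$ is infinite, they are zero.

For unit vectors $F\in H_-$ and $G\in H_\ell$, $\ell\ge1$, let $\bar F(a)$ and $\bar G(b)$ be the conditional means given $a$ and given $b$. Then
\[
\langle F,G\rangle=\sum_{a\ge0,\,b\ge1}p(a+b)\bar F(a)\bar G(b),\quad \sum_aq(a)\bar F(a)^2\le1,\quad\sum_bq(b-1)\bar G(b)^2\le1 .
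\]
Fix $s$. For $a+b>s$, monotonicity gives
\[
p(a+b)\le\lambda_s\frac{\sqrt{q(a)q(b-1)}}{a+b}.
\]
By Hilbert's inequality, these terms contribute at most $\pi\lambda_s$ in absolute value.

Finitely many terms remain. Let $e_b$ be the indicator that the first positive point is $b$, and let $\Pi_\ell$ be the projection onto $H_\ell$. Then
\[
q(b-1)|\bar G(b)|=|\langle G,e_b\rangle|\le\|\Pi_\ell e_b\|\to0,
\]
because the spaces $H_\ell$ decrease to $\{0\}$. Hence $\limsup_\ell\kappa_\ell\le\pi\lambda_s$ for every $s$, which proves the claim. By Cauchy--Schwarz, the bound $\kappa_\ell$ persists when $F$ and $G$ also depend on $(\xi,\zeta)$. From now on $H_-$ and $H_\ell$ include this dependence.

\emph{Step 3: decorrelation of the Poisson process.} Let $\mathcal A_-$ and $\mathcal A_\ell$ be generated by the Poisson processes obtained by truncating every $\mathsf C$ to $(-\infty,0]$ and to $[\ell,\infty)$. For bounded $F$ supported on a set of finite measure, put
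\[
\mathcal E(F)=e^{-\int F}\prod\big(1+F(\mathsf C,\xi,\zeta)\big),
\]
where the product runs over the Poisson points. Then $\E\,\mathcal E(F)=1$ and $\E\,\mathcal E(F)\mathcal E(G)=e^{\langle F,G\rangle}$. The variables $\mathcal E(F)$ with $F\in H_-$ span a dense subspace of $L_2(\mathcal A_-)$, and likewise for $H_\ell$ and $\mathcal A_\ell$ (Last and Penrose, 2017, Chapter 18).

Consider finite sums $\Phi=\sum_iu_i\mathcal E(F_i)$ and $\Psi=\sum_jv_j\mathcal E(G_j)$ of these two kinds. Put $\Phi_r=\sum_iu_iF_i^{\otimes r}$ and $\Psi_r=\sum_jv_jG_j^{\otimes r}$. Then
\[
|\Cov(\Phi,\Psi)|=\Big|\sum_{r\ge1}\frac{\langle\Phi_r,\Psi_r\rangle}{r!}\Big|\le\sum_{r\ge1}\frac{\kappa_\ell^r\|\Phi_r\|\|\Psi_r\|}{r!}\le\kappa_\ell\sqrt{\operatorname{Var}\Phi\,\operatorname{Var}\Psi}.
\]
Given the Poisson process, a function of $(X_t,Y_t)_{t\le0}$ and a function of $(X_t,Y_t)_{t\ge\ell}$ are independent. Their conditional means are measurable with respect to $\mathcal A_-$ and $\mathcal A_\ell$. Hence $\rho(\ell)\le\kappa_\ell\to0$.
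\end{proof}

\emph{We now prove that (c) implies (a) in Theorem \ref{thm:dens}.} Suppose that $h_n\ge c>0$ along a subsequence. Since $K$ is integrable, a small enough cube $S$ satisfies $\int_Sf_n\le1/2$ along that subsequence, whatever the data. Then (c) fails for independent observations uniform on $S$.

Suppose instead that the second part of (BW) fails. Take the process of Lemma \ref{lem:counter}, and choose $r$ with $\int_{|u|\le r}K\ge1/2$. Let $S_n$ be the union of the closed balls of radius $rh_n$ around the points $X_t$ with $1\le t\le n$ and $Y_t=1$. Its volume satisfies $\E|S_{n_k}|\to0$, while
\[
\int|f_n-f|\ge\int_{S_n}f_n-|S_n|\ge\frac1{2n}\sum_{t=1}^nY_t-|S_n| .
\]
Along $(n_k)$, the expected error therefore has lower limit at least $(1-e^{-1})/2$. Since the error is at most $2$, it does not tend to zero in probability.

\emph{For Theorem \ref{thm:reg}(b)}, use the same process, with $r$ so large that $K(u)=0$ for $|u|>r$. Then $m\equiv1-e^{-1}$, whereas $m_n=0$ outside $S_n$. Hence $\int|m_n-m|\,d\mu\ge(1-e^{-1})(1-|S_n|)$. \qed

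\subsection{Proof of Corollary \ref{cor:gen}}

Let $\mathcal P_n$ be the partition generated by the first $\lfloor\frac12\log_2n\rfloor$ sets of a generating sequence. On $A\in\mathcal P_n$, let $\tilde m_n$ be the average of the $Y_t$ with $1\le t\le n$ and $X_t\in A$, or zero if there are none. Let $\bar m_n$ be the conditional expectation of $m$ given $\mathcal P_n$ under $\mu$. As in the proof of Theorem \ref{thm:reg},
\[
\int|\tilde m_n-\bar m_n|\,d\mu\le\sum_{A\in\mathcal P_n}\big\{|(P_n-P)(y1_A)|+|(P_n-P)(1_A)|\big\}\le2\|P_n-P\|_{\mathcal Q_n}+\frac2M,
\]
where $\mathcal Q_n$ is the product of $\mathcal P_n$ with the partition of $[0,1]$ into $M$ equal intervals. Apply Theorem \ref{thm:aux}(ii) and let $M\to\infty$. Martingale convergence gives $\bar m_n\to m$ in $L_1(\mu)$. Finally, the excess error of $1\{\tilde m_n>1/2\}$ is at most $2\int|\tilde m_n-m|\,d\mu$. \qed

\section{Discussion}

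The impossibility theorems for ergodic samples do not extend to strongly mixing samples. The only price of an unknown mixing rate is that $nh_n^d$ must grow polynomially. The exceptional null set in Lemma \ref{lem:dual} depends on the bandwidths only through $\gamma$, which may be taken rational. The positive results therefore also hold for data-dependent bandwidths that satisfy (BW) almost surely.

Our regression results assume bounded responses, and Theorem \ref{thm:reg} assumes a continuous kernel. We have not settled whether a universally $L_2$-consistent estimate exists under strong mixing when only $\E Y_0^2<\infty$ is assumed. We also make no claim that the exponents in \eqref{eq:mean} are optimal.

\appendix
\section*{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}
\subsection*{Proof of Theorem \ref{thm:aux}}

We use the following elementary bound twice. If $\emptyset\ne I\subset\{1,\dots,w\}$, then
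\begin{equation}\label{eq:shift}
\|P_n-P\|_{\mathcal Q}\le\frac1n\sum_{t=0}^{n-1}\|P_{I+t}-P\|_{\mathcal Q}+\frac{2w}n .
\end{equation}
Indeed, $n^{-1}\sum_tP_{I+t}$ is the average over $u\in I$ of $P_{\{u,\dots,u+n-1\}}$, and each of these measures is within $2w/n$ of $P_n$.

The first lemma is a version of the inequality of Dehling and Philipp (1982).

\begin{lemma}\label{lem:cov}
Let $U,V$ be random vectors in $\R^r$ that take finitely many values and have Euclidean norm at most $c$. Suppose that $|\Pr(A\cap A')-\Pr(A)\Pr(A')|\le\alpha$ for all $A\in\sigma(U)$ and $A'\in\sigma(V)$. Then $\sum_i|\Cov(U_i,V_i)|\le8\alpha c^2$.
\end{lemma}

\begin{proof}
By changing the signs of some coordinates of $V$, we may drop the absolute values. The sum is then $\sum_{u,v}M_{uv}\langle u,v\rangle$, where
\[
M_{uv}=\Pr(U=u,V=v)-\Pr(U=u)\Pr(V=v).
\]
For arbitrary signs $\epsilon_u,\epsilon_v'$, we have $|\sum M_{uv}\epsilon_u\epsilon'_v|\le4\alpha$. Grothendieck's inequality states that replacing products of signs by inner products of vectors of norm at most one multiplies such a bound by at most a universal constant. This constant is less than $2$ (Krivine, 1979).
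\end{proof}

\begin{proof}[Proof of part (i)]
We may assume $R\ge8$, since otherwise the bound exceeds $2$. Cells of probability zero are ignored. Write $\alpha=\alpha(\ell)$, and let $\mathcal J$ be the set of integers $J$ with
\[
LR^{1/3}\le2^J\le LR^{2/3}.
\]
Then $|\mathcal J|\ge\lfloor\frac13\log_2R\rfloor\ge\frac16\log_2R$ and $\max\mathcal J\le\log_2n$.

\emph{Step 1: doubling.} Let $N_j(A)$ count the indices $1\le t\le2^j$ with $Z_{t\ell}\in A$, and let $N_j'(A)$ count those with $2^j<t\le2^{j+1}$. For $J\in\mathcal J$, put
\[
W_{j,J}(A)=\exp\Big(-\frac{N_j(A)}{2^JP(A)}\Big),
\]
and define $W'_{j,J}(A)$ in the same way from $N'_j(A)$. Set
\[
a_{j,J}(A)=\E W_{j,J}(A),\qquad c_{j,J}(A)=\Cov\big(W_{j,J}(A),W'_{j,J}(A)\big).
\]
Since $W_{j+1,J}=W_{j,J}W_{j,J}'$, stationarity gives $a_{j+1,J}=a_{j,J}^2+c_{j,J}$. Squaring is $2$-Lipschitz on $[0,1]$, so by induction
\[
a_{J,J}(A)\le a_{0,J}(A)^{2^J}+\sum_{j<J}2^{J-j-1}|c_{j,J}(A)| .
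\]
With $x=1/(2^JP(A))$, we have $a_{0,J}(A)=1-P(A)(1-e^{-x})$. Therefore
\[
a_{0,J}(A)^{2^J}\le\exp\Big(-\frac{1-e^{-x}}x\Big)\le e^{-1}+\frac x2 .
\]
Multiplying by $P(A)$, summing over $A$ and using $L2^{-J}\le R^{-1/3}$, we obtain
\begin{equation}\label{eq:gap}
\Gamma_J:=\sum_AP(A)\{a_{J,J}(A)-e^{-1}\}\le\frac{R^{-1/3}}2+\frac12\sum_{j<J}\sum_A2^{J-j}P(A)|c_{j,J}(A)| .
\end{equation}

\emph{Step 2: one vector for all $J$.} Fix $j$. Define a vector indexed by $(J,A)\in\mathcal J\times\mathcal Q$ by
\[
U_{J,A}=\{2^{J-j}P(A)\}^{1/2}\{1-W_{j,J}(A)\},
\]
and define $V$ in the same way from $W'$. If $N_j(A)=0$, then $U_{J,A}=0$. Otherwise, with $y=N_j(A)/(2^JP(A))$,
\[
U_{J,A}^2=\frac{N_j(A)}{2^j}\,\frac{(1-e^{-y})^2}y\le\frac{N_j(A)}{2^j}\min(y,1/y).
\]
As $J$ varies, $y$ runs through a geometric progression of ratio $2$, so the sum of $\min(y,1/y)$ is at most $4$. Also $\sum_AN_j(A)\le2^j$. Hence $|U|\le2$ for every sample path, and likewise $|V|\le2$.

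The vectors $U$ and $V$ depend on observations separated by at least $\ell$ time steps. Lemma \ref{lem:cov} gives
\[
\sum_{J\in\mathcal J}\sum_A2^{J-j}P(A)|c_{j,J}(A)|\le32\alpha .
\]
There are at most $\log_2n$ relevant values of $j$. Averaging \eqref{eq:gap} over $\mathcal J$, we find $J\in\mathcal J$ with
\begin{equation}\label{eq:good}
\Gamma_J\le\frac{R^{-1/3}}2+\frac{16\alpha\log_2n}{|\mathcal J|}\le\frac{R^{-1/3}}2+\frac{96\alpha\log n}{\log R}.
\end{equation}

\emph{Step 3: return to $L_1$.} For this $J$, let $I=\{\ell,2\ell,\dots,2^J\ell\}$ and $r_A=P_I(A)/P(A)$. Then $\E r_A=1$ and $W_{J,J}(A)=e^{-r_A}$. For all $r\ge0$,
\[
e^{-r}-e^{-1}+e^{-1}(r-1)\ge\frac{(1-r)_+^2}{2e}.
\]
Consequently, by Cauchy--Schwarz,
\[
\E\|P_I-P\|_{\mathcal Q}=2\sum_AP(A)\,\E(1-r_A)_+\le2(2e\Gamma_J)^{1/2}.
\]
Apply \eqref{eq:shift} with $w=2^J\ell\le nR^{-1/3}$, and insert \eqref{eq:good}. Since $2\sqrt e+2<6$ and $2\sqrt{192e}<46$, this proves \eqref{eq:mean}.
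\end{proof}

The next lemma turns convergence in mean into almost sure convergence.

\begin{lemma}\label{lem:array}
Assume {\rm(SM)}. Let $u_k$ be positive integers increasing to infinity, and let $F_k$ be a $[0,1]$-valued function of $Z_1,\dots,Z_{u_k}$ with $\E F_k\to0$. Let $S_k$ be positive integers with $\sum_kS_k^{-1/2}<\infty$. Put
\[
b_{k,s}=2^{-s}\sum_{i=0}^{2^s-1}F_k\circ T^{2iu_k}.
\]
There are deterministic integers $0\le s_k<S_k$ such that $b_{k,s_k}\to0$ almost surely.
\end{lemma}

\begin{proof}
Let $b^-_{k,s}=b_{k,s}\circ T^{-2^{s+1}u_k}$. This variable depends on times at most $-u_k$, while $b_{k,s}$ depends on positive times. Their average is a shift of $b_{k,s+1}$, so
\[
\E b_{k,s}^2-\E b_{k,s+1}^2=\tfrac14\E(b_{k,s}-b_{k,s}^-)^2 .
\]
The left side sums to at most $1$ over $0\le s<S_k$. Hence there is $s_k<S_k$ for which $b_k=b_{k,s_k}$ and $b_k^-=b^-_{k,s_k}$ satisfy $\E|b_k-b_k^-|\le2S_k^{-1/2}$.

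Fix $\varepsilon>0$. Since
\[
\int_\varepsilon^{2\varepsilon}\Pr\big(\{b_k>\tau\}\triangle\{b_k^->\tau\}\big)\,d\tau\le\E|b_k-b_k^-|,
\]
we can choose $\tau_k\in[\varepsilon,2\varepsilon]$ so that $A_k=\{b_k>\tau_k\}$ and $A_k^-=\{b_k^->\tau_k\}$ satisfy
\[
\Pr(A_k\triangle A_k^-)\le2\varepsilon^{-1}S_k^{-1/2}.
\]
Also $\Pr(A_k)\le\E F_k/\varepsilon\to0$.

For $j\ge i$, let $E=\bigcup_{k=i}^jA_k$, $E^-=\bigcup_{k=i}^jA_k^-$ and $p_{ij}=\Pr(E)$. By mixing,
\[
p_{ij}\le\Pr(E\cap E^-)+\Pr(E\triangle E^-)\le p_{ij}^2+\alpha(u_i)+2\Pr(E\triangle E^-).
\]
Thus, for every $j\ge i$,
\[
p_{ij}(1-p_{ij})\le v_i:=\alpha(u_i)+4\varepsilon^{-1}\sum_{k\ge i}S_k^{-1/2},
\]
and $v_i\to0$.

Take $i$ so large that $v_i<3/16$ and $\Pr(A_k)<1/4$ for all $k\ge i$. The sequence $(p_{ij})_{j\ge i}$ starts below $1/4$, has increments below $1/4$, and avoids $[1/4,3/4]$. It therefore stays below $1/4$, which gives $p_{ij}\le4v_i/3$. Letting $j\to\infty$ and then $i\to\infty$ shows that $\Pr(\sup_{k\ge i}b_k>2\varepsilon)\to0$.
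\end{proof}

\begin{proof}[Proof of part (ii)]
Choose $\theta>1$ and $\gamma_1,\gamma_2$ with $\gamma\theta<\gamma_1<\gamma_2<1$. For large $k$, put
\[
n_k=\lceil\exp(\theta^k)\rceil,\qquad u_k=\lceil n_k^{\gamma_1}\rceil,\qquad S_k=\lfloor(\gamma_2-\gamma_1)\log_2n_k\rfloor,
\]
and let $F_k=\frac12\|P_{u_k}-P\|_{\mathcal Q_{n_{k+1}}}$. By (PS), $|\mathcal Q_{n_{k+1}}|\le2u_k^{1-c}$ with $c=1-\gamma\theta/\gamma_1>0$. Part (i) gives
\[
\limsup_k\E F_k\le23\{\alpha(\ell)/c\}^{1/2}
\]
for every fixed $\ell$, so $\E F_k\to0$. The numbers $S_k$ grow geometrically, and Lemma \ref{lem:array} applies. Let $b_k=b_{k,s_k}$ and $G_i=\sup_{k\ge i}b_k$. By bounded convergence, $\E G_i\to0$.

Let $I_k$ be the union of the $2^{s_k}$ blocks of times used in $b_k$. Then
\[
\max I_k\le2^{S_k}u_k\le2n_k^{\gamma_2},\qquad\|P_{I_k}-P\|_{\mathcal Q_{n_{k+1}}}\le2b_k .
\]
If $k\ge i$ and $n_k\le n<n_{k+1}$, then (NP) and \eqref{eq:shift} yield
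\[
\|P_n-P\|_{\mathcal Q_n}\le\frac2n\sum_{t=0}^{n-1}G_i\circ T^t+4n_k^{\gamma_2-1}.
\]
A strongly mixing process is ergodic. By Birkhoff's theorem, the upper limit of the right side is almost surely $2\E G_i$. Letting $i\to\infty$ completes the proof.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Adams, T. M. and Nobel, A. B. (1998). On density estimation from ergodic processes. \emph{Ann. Probab.} 26, 794--804.

Adams, T. M. and Nobel, A. B. (2010). Uniform convergence of Vapnik--Chervonenkis classes under ergodic sampling. \emph{Ann. Probab.} 38, 1345--1367.

Berbee, H. C. P. (1979). \emph{Random Walks with Stationary Increments and Renewal Theory}. Mathematisch Centrum, Amsterdam.

Bosq, D. (1998). \emph{Nonparametric Statistics for Stochastic Processes}, 2nd ed. Springer.

Bradley, R. C. (1983). Approximation theorems for strongly mixing random variables. \emph{Michigan Math. J.} 30, 69--81.

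Dehling, H. and Philipp, W. (1982). Almost sure invariance principles for weakly dependent vector-valued random variables. \emph{Ann. Probab.} 10, 689--701.

Derman, C. (1955). Some contributions to the theory of denumerable Markov chains. \emph{Trans. Amer. Math. Soc.} 79, 541--555.

Devroye, L. (1983). The equivalence of weak, strong and complete convergence in $L_1$ for kernel density estimates. \emph{Ann. Statist.} 11, 896--904.

Devroye, L. and Krzy\.zak, A. (1989). An equivalence theorem for $L_1$ convergence of the kernel regression estimate. \emph{J. Statist. Plann. Inference} 23, 71--82.

Gin\'e, E. and Nickl, R. (2011). Rates of contraction for posterior distributions in $L^r$-metrics, $1\le r\le\infty$. \emph{Ann. Statist.} 39, 2883--2911.

Gy\"orfi, L., H\"ardle, W., Sarda, P. and Vieu, P. (1989). \emph{Nonparametric Curve Estimation from Time Series}. Springer.

Gy\"orfi, L. and Lugosi, G. (1992). Kernel density estimation from ergodic sample is not universally consistent. \emph{Comput. Statist. Data Anal.} 14, 437--442.

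Ibragimov, I. A. (1975). A note on the central limit theorems for dependent random variables. \emph{Theory Probab. Appl.} 20, 135--141.

Irle, A. (1997). On consistency in nonparametric estimation under mixing conditions. \emph{J. Multivariate Anal.} 60, 123--147.

Krivine, J.-L. (1979). Constantes de Grothendieck et fonctions de type positif sur les sph\`eres. \emph{Adv. Math.} 31, 16--30.

Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

Morvai, G., Kulkarni, S. R. and Nobel, A. B. (1999). Regression estimation from an individual stable sequence. \emph{Statistics} 33, 99--118.

Nobel, A. B. (1999). Limits to classification and regression estimation from ergodic processes. \emph{Ann. Statist.} 27, 262--273.

Nobel, A. B. and Dembo, A. (1993). A note on uniform laws of averages for dependent processes. \emph{Statist. Probab. Lett.} 17, 169--172.

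Pati, D., Bhattacharya, A. and Cheng, G. (2015). Optimal Bayesian estimation in random covariate design with a rescaled Gaussian process prior. \emph{J. Mach. Learn. Res.} 16, 2837--2851.

Rosenblatt, M. (1956). A central limit theorem and a strong mixing condition. \emph{Proc. Natl. Acad. Sci. USA} 42, 43--47.

Steinwart, I., Hush, D. and Scovel, C. (2009). Learning from dependent observations. \emph{J. Multivariate Anal.} 100, 175--194.

Stone, C. J. (1977). Consistent nonparametric regression. \emph{Ann. Statist.} 5, 595--620.

Surgailis, D. (1984). On multiple Poisson stochastic integrals and associated Markov semigroups. \emph{Probab. Math. Statist.} 3, 217--239.

Tran, L. T. (1989). The $L_1$ convergence of kernel density estimates under dependence. \emph{Canad. J. Statist.} 17, 197--208.

Yakowitz, S., Gy\"orfi, L., Kieffer, J. and Morvai, G. (1999). Strongly consistent nonparametric forecasting and regression for stationary ergodic sequences. \emph{J. Multivariate Anal.} 71, 24--41.

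\endgroup
\end{document}
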